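\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hu}{\widehat u}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof of the analytic Birkhoff normal form theorem
for the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of G\'erard, Kappeler, and Topalov: for every
$s>-1/2$, the Birkhoff map of the periodic Benjamin-Ono equation is an analytic
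diffeomorphism near the origin of the space of mean zero elements of $H^s(\T,\R)$,
so that the equation has an analytic Birkhoff normal form there. All eigenfunctions
of the Lax operator are obtained at once from the implicit function theorem, applied
over the Banach algebra of sequences of bounded variation. The summability estimates
which are the main difficulty of the original proof are then contained in the norm
of the solution.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
The subject of this paper is the Benjamin-Ono equation
\begin{equation}\label{eq:BO}
\partial_t u=\partial_x\big(|\partial_x|u-u^2\big),\qquad x\in\T:=\R/2\pi\Z,
\end{equation}
for a real valued unknown $u$, where $|\partial_x|$ multiplies the $k$th Fourier
coefficient by $|k|$. It originates in the theory of internal waves \cite{Ben,DA}
and has a Lax pair \cite{Nak}. Its Hamiltonian and its Poisson bracket (the Gardner
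bracket) are
\[
\HH(u)=\frac1{2\pi}\int_0^{2\pi}\!\Big(\frac12\big(|\partial_x|^{1/2}u\big)^2
-\frac13u^3\Big)dx,\qquad
\{F,G\}=\frac1{2\pi}\int_0^{2\pi}\!(\partial_x\nabla F)\,\nabla G\,dx .
\]

G\'erard and Kappeler \cite{GK} ($s=0$) and G\'erard, Kappeler, and Topalov
\cite{GKT1} ($s>-1/2$) constructed a homeomorphism
\[
\Phi:H^s_{r,0}\to\h^{\frac12+s}_{r,0},\qquad u\mapsto\big(\Phi_n(u)\big)_{n\ne0},
\]
called the Birkhoff map, by means of which \eqref{eq:BO} is solved by quadrature.
Here $H^s_{r,0}$ is the Sobolev space of real distributions of mean zero, and
$\h^\beta_{r,0}$ is a weighted $\ell^2$-space of sequences with
$z_{-n}=\overline{z_n}$. Their complexifications are $H^s_{c,0}$ and
$\h^\beta_{c,0}$ (see the notation below). By \cite[Theorem 1]{GK}, the components
of $\Phi$ satisfy on $H^0_{r,0}$ the canonical relations
\begin{equation}\label{eq:canonical}
\{\Phi_n,\Phi_m\}=0,\qquad\{\Phi_n,\overline{\Phi_m}\}=-i\delta_{nm},\qquad n,m\ge1.
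\end{equation}
By \cite[Proposition 8.1]{GK}, one has $\HH=\HH_B\circ\Phi$ on the energy space
$H^{1/2}_{r,0}$, where\footnote{The actions $I_n$ are normalized as in
\cite{GK,GKT1}.}
\begin{equation}\label{eq:HB}
\HH_B(z)=\sum_{n\ge1}n^2I_n-\sum_{n\ge1}\Big(\sum_{k\ge n}I_k\Big)^2,
\qquad I_n:=z_nz_{-n}.
\end{equation}

A Hamiltonian system is said to have an {\em analytic Birkhoff normal form} near an
equilibrium if there are real analytic canonical coordinates $(x_n,y_n)$, centered
at the equilibrium, in which the Hamiltonian depends only on the actions
$(x_n^2+y_n^2)/2$. For \eqref{eq:BO}, put $\Phi_n=(x_n+iy_n)/\sqrt2$. Then
\eqref{eq:canonical} and \eqref{eq:HB} supply the algebraic part of this definition,
on the dense subspaces where the brackets and the Hamiltonian are defined. The
analytic part is the main theorem of \cite{GKT3}, which we prove here in a new way.

\begin{Th}[{\cite[Theorem 1.1]{GKT3}}]\label{th:Phi}
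Let $s>-1/2$. There is an open neighborhood $U$ of zero in $H^s_{c,0}$ with the
following properties.
\begin{itemize}
\item[(i)] The Birkhoff map extends from $U\cap H^s_{r,0}$ to an analytic map
$\Phi:U\to\h^{\frac12+s}_{c,0}$.
\item[(ii)] $\Phi$ is a real analytic diffeomorphism from $U\cap H^s_{r,0}$ onto an
open neighborhood of zero in $\h^{\frac12+s}_{r,0}$.
\end{itemize}
Moreover, $\HH\circ\Phi^{-1}=\HH_B$ is well defined and real analytic on
$\h^1_{r,0}$. Hence, by \eqref{eq:canonical} and \eqref{eq:HB}, equation
\eqref{eq:BO} has an analytic Birkhoff normal form on $U\cap H^s_{r,0}$.
\end{Th}

\begin{Rem}
The proof of (i) and (ii) takes from \cite{GK,GKT1} only the definition of $\Phi$,
recalled in Section \ref{sec:Lax}. It uses no result of \cite{GKT2,GKT3,GKT4}, and
it treats all $s>-1/2$ at the same time.
\end{Rem}

\begin{Rem}
In \cite{GKT3}, Theorem \ref{th:Phi} is combined with the explicit form of the flow
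in Birkhoff coordinates to study the regularity of the flow map of \eqref{eq:BO}.
We do not revisit these applications, nor the global version of Theorem
\ref{th:Phi} obtained in \cite{GKT4}.
\end{Rem}

\medskip

\noindent{\em Ideas of the proof.}
The $n$th Birkhoff coordinate is $\la1|f_n\ra/\sqrt{\kappa_n}$, where $f_n$ is the
$n$th eigenfunction of the Lax operator and $\kappa_n$ is an infinite product built
from the eigenvalues $\lambda_k$. The phase of $f_n$ is fixed relative to that of
$f_{n-1}$, so it is a sum of $n$ increments. To bound $\kappa_n$ and these phases
uniformly in $n$ for complex $u$, one needs to know that $\lambda_n-n$ and the
(unnormalized) shifted eigenfunctions change in a {\em summable} way as $n$
increases.

We build this property into the space in which the eigenvalue problem is solved.
After an eigenfunction is multiplied by $e^{-inx}$, the equation for its $k$th
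Fourier coefficient depends on $n$ only through the factor which is $1$ for
$n\ge-k$ and $0$ otherwise. As a sequence in $n$, this factor has at most one jump.
It therefore has norm one, for every $k$, in the Banach algebra $\B$ of sequences of
bounded variation. All the eigenvalue problems together thus form a single quadratic
equation for a Fourier series with coefficients in $\B$, which we solve in Section
\ref{sec:eigenfunctions} by the implicit function theorem. In Section
\ref{sec:Birkhoff} we write $\Phi$ explicitly in terms of the solution, and in
Section \ref{sec:proof} we apply the inverse function theorem.

\medskip

\noindent{\em Related work.}
The two earlier proofs of Theorem \ref{th:Phi} that we know of are the original one
in \cite{GKT3} and the proof of the global result in \cite{GKT4}. Both expand Riesz
projectors in Neumann series. Both rely on the analysis in \cite{GKT2} of the
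spectrum, the gaps, and the scaling factors for complex potentials. In both, the
summability of the phase increments comes from a combinatorial identity for
residues, the Vanishing Lemma \cite[Section 5]{GKT3}. None of these is needed here.
The Vanishing Lemma and the estimates that accompany it are replaced by the one line
inequality \eqref{eq:key}.

Several ingredients of our argument are borrowed. The shifted eigenfunctions
$e^{-inx}f_n$ and the equation they satisfy are used by G\'erard, Kappeler, and
Topalov, see \cite[Appendix A]{GKT2} and \cite[Section 2]{GKT4}. From \cite{GKT3} we
keep the general plan: start from conveniently normalized eigenfunctions, correct
them by scalar factors, complexify with $F\mapsto F^*$, and compute $d_0\Phi$.
Perturbing a simple eigenvalue by the implicit function theorem is an idea of
Rosenbloom \cite{Ros}, see also \cite{Klo}. Estimating Fourier coefficients by
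majorants is in the spirit of Kuksin and Perelman \cite{KuP}. What appears to be new
is the use of the algebra $\B$ to treat all eigenvalues together.

\medskip

\noindent{\em Notation.}
Put $\la k\ra:=\max\{1,|k|\}$. For $\beta\in\R$, $\h^\beta_c$ is the space of
complex sequences $z=(z_k)_{k\in\Z}$ with
$\|z\|_\beta^2:=\sum_k\la k\ra^{2\beta}|z_k|^2<\infty$. Its subspace
$\h^\beta_{c,0}$ is defined by $z_0=0$, and $\h^\beta_{r,0}$ by the further
condition $z_{-k}=\overline{z_k}$. The distributions $f$ on $\T$ whose Fourier
coefficients $\widehat f(k)$ lie in these spaces form $H^\beta_c$, $H^\beta_{c,0}$,
and $H^\beta_{r,0}$. The Hardy space $H^\beta_+$ consists of the $f\in H^\beta_c$
with $\widehat f(k)=0$ for $k<0$, and $\Pi$ is the orthogonal projection onto it.
We write $H_+:=H^0_+$,
$\la f|g\ra:=\sum_k\widehat f(k)\overline{\widehat g(k)}$, and
$\|f\|:=\la f|f\ra^{1/2}$. By $\log$ we mean the principal branch, so that
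\begin{equation}\label{eq:log}
|\log(1+z)-\log(1+z')|\le2|z-z'|,\qquad|z|,|z'|\le1/2 .
\end{equation}

Let $U\subseteq H^s_{c,0}$ be an open ball centered at zero. For $F:U\to\C$ we put
\[
F^*(u):=\overline{F(\overline u)} .
\]
If $F$ is analytic, then so is $F^*$, and $F^*(u)=\overline{F(u)}$ for real $u$.
Besides the analytic implicit and inverse function theorems in Banach spaces
\cite[Appendix B]{PT}, we use two standard consequences of Montel's theorem and of
the fact that locally bounded, weakly analytic maps are analytic
\cite[Appendix A]{KP}.
\begin{itemize}
\item[(A1)] The pointwise limit of a uniformly bounded sequence of analytic
functions $U\to\C$ is analytic.
\item[(A2)] A bounded map $U\to\h^\beta_{c,0}$ with analytic components is analytic.
\end{itemize}

\section{The Lax operator}\label{sec:Lax}
This section recalls the definition of $\Phi$. From now on $s>-1/2$ is fixed. We
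need the classical fact that multiplication maps $H^s_c\times H^{1+s}_c$ boundedly
into $H^s_c$, in the following form. A proof is included in Appendix
\ref{app:convolution}.

\begin{Lem}\label{lem:convolution}
There is a constant $C_s$ such that for all $a\in\h^s_c$ and $b\in\h^{1+s}_c$,
\[
\Big\|\Big(\sum_{j\in\Z}|a_{k-j}|\,|b_j|\Big)_{k\in\Z}\Big\|_s
\le C_s\|a\|_s\|b\|_{1+s}.
\]
\end{Lem}

Hence, for $u\in H^s_{c,0}$, the formula
\[
L_uh:=-i\partial_xh-\Pi(uh)
\]
defines a bounded map $H^{1+s}_+\to H^s_+$. For real $u$, the Lax operator is the
self-adjoint realization of $L_u$ in $H_+$, defined by its quadratic form on
$H^{1/2}_+$ (see \cite[Section 2]{GK}, \cite[Section 3]{GKT1}). In particular, its
domain contains every $h\in H^{1+s}_+$ with $L_uh\in H_+$. Its spectrum is a
sequence of simple eigenvalues $\lambda_0<\lambda_1<\cdots$, and the corresponding
eigenfunctions $f_n$ are singled out by
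\begin{equation}\label{eq:normalization}
\|f_n\|=1\ \ (n\ge0),\qquad\la1|f_0\ra>0,\qquad
\la e^{ix}f_{n-1}|f_n\ra>0\ \ (n\ge1).
\end{equation}
For $n\ge1$ one sets $\gamma_n:=\lambda_n-\lambda_{n-1}-1$ and
\begin{equation}\label{eq:kappa}
\kappa_n:=\frac1{\lambda_n-\lambda_0}\prod_{k\ge1,\,k\ne n}
\Big(1-\frac{\gamma_k}{\lambda_k-\lambda_n}\Big)>0 .
\end{equation}
The Birkhoff map of \cite{GK,GKT1} is then given by
\begin{equation}\label{eq:Phi-real}
\Phi_n(u):=\frac{\la1|f_n\ra}{\sqrt{\kappa_n}},\qquad
\Phi_{-n}(u):=\overline{\Phi_n(u)}=\frac{\la f_n|1\ra}{\sqrt{\kappa_n}},
\qquad n\ge1 .
\end{equation}

\section{Analytic extension of the eigenfunctions}\label{sec:eigenfunctions}
In this section we solve all the eigenvalue problems for $L_u$ simultaneously, for
small complex $u$.

Let $\B$ be the Banach space of complex sequences $b=(b_n)_{n\ge0}$ with
\[
\|b\|_\B:=|b_0|+\sum_{n\ge1}|b_n-b_{n-1}|<\infty .
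\]
Note that $|b_n|\le\|b\|_\B$ and $|b_n-b_m|\le\|b\|_\B$. For $m\in\Z$, let
$\sigma_m\in\B$ be the sequence whose $n$th entry is $1$ if $n\ge m$ and $0$
otherwise. Then
\begin{equation}\label{eq:step}
\|\sigma_m\|_\B=1,\qquad m\in\Z .
\end{equation}
Since $b=b_0\sigma_0+\sum_{m\ge1}(b_m-b_{m-1})\sigma_m$ and
$\sigma_l\sigma_m=\sigma_{\max(l,m)}$, the entrywise product satisfies
$\|bb'\|_\B\le\|b\|_\B\|b'\|_\B$. So $\B$ is a Banach algebra with unit
$\mathbf 1=\sigma_0$.

Let $X^\beta$ be the Banach space of maps $w:\Z\to\B$ with
\[
\|w\|_{X^\beta}^2:=\sum_{k\in\Z}\la k\ra^{2\beta}\|w(k)\|_\B^2<\infty,
\]
and let $X^\beta_0$ be the subspace defined by $w(0)=0$. The $n$th entry of $w(k)$
is written $w_n(k)$. Here $k$ will be a Fourier index and $n$ the label of an
eigenvalue.

\begin{Prop}\label{prop:eigenfunctions}
There are an open ball $U\subseteq H^s_{c,0}$ centered at zero and analytic maps
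$\e:U\to\B$ and $w:U\to X^{1+s}_0$, both vanishing at $u=0$, with the following
properties.
\begin{itemize}
\item[(i)] On $U$ one has
\begin{equation}\label{eq:bounds}
\|\e\|_\B\le\frac14,\qquad\sum_{k\in\Z}\|w(k)\|_\B\le\frac14,\qquad
\|w\|_{X^{1+s}}\le1 .
\end{equation}
\item[(ii)] For $n\ge1$, the differential at zero of the function
$u\mapsto w_n(-n)$ is $v\mapsto-\widehat v(-n)/n$.
\item[(iii)] For real $u\in U$ and $n\ge0$ one has $\lambda_n=n+\e_n$, and the
eigenspace of $\lambda_n$ is spanned by
\[
h_n:=e^{inx}\Big(1+\sum_{k\ne0}w_n(k)e^{ikx}\Big).
\]
\end{itemize}
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:eigenfunctions}]
Given $w\in X^{1+s}_0$, define $g\in X^{1+s}$ by $g(0):=\mathbf1$ and $g(k):=w(k)$
for $k\ne0$. Consider the map
\[
G:H^s_{c,0}\times\B\times X^{1+s}_0\to X^s,
\]
\[
G(u,\e,w)(k):=k\,g(k)-\e\,g(k)-\sigma_{-k}\sum_{j\in\Z}\hu(k-j)\,g(j).
\]
By \eqref{eq:step}, the $\B$-norm of the last term is at most
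$\sum_j|\hu(k-j)|\,\|g(j)\|_\B$. Hence, by Lemma \ref{lem:convolution}, its
$X^s$-norm is at most $C_s\|u\|_s\|g\|_{X^{1+s}}$. The first two terms have
$X^s$-norms at most $\|g\|_{X^{1+s}}$ and $\|\e\|_\B\|g\|_{X^{1+s}}$. So $G$ is a
continuous polynomial map of degree two. It vanishes at the origin, and its linear
part is
\begin{equation}\label{eq:linear}
d_0G(u,\e,w)(k)=
\begin{cases}
k\,w(k)-\hu(k)\,\sigma_{-k},&k\ne0,\\
-\e,&k=0 .
\end{cases}
\end{equation}
For $u=0$ this is an isomorphism $\B\times X^{1+s}_0\to X^s$. The implicit function
theorem gives analytic maps $\e(u)$ and $w(u)$ on a ball $U$, vanishing at zero,
with $G(u,\e(u),w(u))=0$.

Since $1+s>1/2$, the Cauchy-Schwarz inequality bounds $\sum_k\|w(k)\|_\B$ by a
multiple of $\|w\|_{X^{1+s}}$. So (i) holds after shrinking $U$. By
\eqref{eq:linear}, the differential at zero of $u\mapsto w(k)$, $k\ne0$, is
$v\mapsto\widehat v(k)\sigma_{-k}/k$. Taking $k=-n$ and the $n$th entry gives (ii).

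To prove (iii), write out the $n$th entry of the equation $G=0$:
\begin{equation}\label{eq:entry}
(k-\e_n)\,g_n(k)=
\begin{cases}
\sum_j\hu(k-j)\,g_n(j),&k\ge-n,\\
0,&k<-n .
\end{cases}
\end{equation}
As $|\e_n|\le1/4$, the second line gives $g_n(k)=0$ for $k<-n$. Thus
$h_n=\sum_kg_n(k)e^{i(n+k)x}$ is a nonzero element of $H^{1+s}_+$. The first line
says that $L_uh_n$ and $(n+\e_n)h_n$ have the same Fourier coefficient of index
$n+k$, for every $n+k\ge0$. Hence
\[
L_uh_n=(n+\e_n)h_n .
\]
For real $u$, the numbers $n+\e_n$ are therefore eigenvalues of the Lax operator.
They are real, and strictly increasing because $|\e_n|\le1/4$.

It remains to see that there are no other eigenvalues. An eigenfunction $f$ for any
other eigenvalue would be orthogonal to all $h_n$, that is,
\[
\widehat f(n)=-\sum_{k\ne0}\widehat f(n+k)\,\overline{w_n(k)},\qquad n\ge0 .
\]
By \eqref{eq:bounds} this gives $\sup|\widehat f|\le\frac14\sup|\widehat f|$, so
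$f=0$, a contradiction. Hence $\lambda_n=n+\e_n$, and (iii) follows since the
eigenvalues are simple.
\end{proof}

\section{Analytic extension of the Birkhoff map}\label{sec:Birkhoff}
Let $U$, $\e$, $w$, and $h_n$ be as in Proposition \ref{prop:eigenfunctions}. We
show that the factors $n\kappa_n$, and the factors which turn $h_n$ into $f_n$, are
exponentials of uniformly bounded analytic functions on $U$.

\begin{Lem}\label{lem:kappa}
There are analytic functions $K_n:U\to\C$, $n\ge1$, with $|K_n|\le2$ and $K_n(0)=0$,
such that for real $u\in U$ the number $K_n$ is real and $n\kappa_n=e^{K_n}$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:kappa}]
Extend $\lambda_n$ and $\gamma_n$ to $U$ by $\lambda_n:=n+\e_n$ and
$\gamma_n:=\e_n-\e_{n-1}$. The bound $\|\e\|_\B\le1/4$ gives
\[
\sum_{k\ge1}|\gamma_k|\le\frac14,\qquad|\e_n-\e_0|\le\frac14,\qquad
|\lambda_k-\lambda_n|\ge\frac34\quad(k\ne n).
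\]
Define
\[
K_n:=-\log\Big(1+\frac{\e_n-\e_0}{n}\Big)
+\sum_{k\ge1,\,k\ne n}\log\Big(1-\frac{\gamma_k}{\lambda_k-\lambda_n}\Big).
\]
By \eqref{eq:log}, the moduli of all the terms add up to at most
$\frac12+\frac23<2$. So $K_n$ is analytic by (A1). It vanishes at zero and is real
for real $u$, in which case $n\kappa_n=e^{K_n}$ by \eqref{eq:kappa}.
\end{proof}

\begin{Lem}\label{lem:phase}
There are analytic functions $A_n:U\to\C$, $n\ge0$, with $|A_n|\le1$ and $A_n(0)=0$,
such that $f_n=e^{A_n}h_n$ for real $u\in U$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:phase}]
Viewing each $w_n(k)$ as a function on $U$, define
\[
p_n:=1+\sum_{k\ne0}w_n(k)\,w_n(k)^*\quad(n\ge0),\qquad
q_n:=1+\sum_{k\ne0}w_{n-1}(k)\,w_n(k)^*\quad(n\ge1).
\]
By \eqref{eq:bounds}, applied at $\overline u$, one has $|w_n(k)^*|\le1/4$. Hence,
by \eqref{eq:bounds} and (A1), $p_n$ and $q_n$ are analytic and differ from $1$ by
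at most $1/16$. The definition of the norm of $\B$ now gives
\begin{equation}\label{eq:key}
\sum_{n\ge1}|q_n-p_n|\le\frac14\sum_{k\ne0}\sum_{n\ge1}|w_n(k)-w_{n-1}(k)|
\le\frac14\sum_{k\ne0}\|w(k)\|_\B\le\frac1{16}.
\end{equation}
Since $p_n^*=p_n$, the same bound holds with $q_n^*$ in place of $q_n$. Therefore
$\sum_{n\ge1}|q_n-q_n^*|\le1/8$. By \eqref{eq:log}, the analytic functions
\[
A_n:=-\frac12\log p_n+\frac12\sum_{m=1}^n\big(\log q_m-\log q_m^*\big)
\]
satisfy $|A_n|\le\frac1{16}+\frac18<1$. They vanish at zero.

Now let $u$ be real. Then $p_n=\|h_n\|^2$, $q_n=\la e^{ix}h_{n-1}|h_n\ra$, and
$q_n^*=\overline{q_n}$, so that
\[
e^{A_n}=\frac1{\|h_n\|}\prod_{m=1}^n\frac{q_m}{|q_m|}.
\]
Thus $e^{A_n}h_n$ has norm one, $\la1|e^{A_0}h_0\ra=1/\|h_0\|>0$, and for $n\ge1$,
\[
\big\la e^{ix}e^{A_{n-1}}h_{n-1}\big|e^{A_n}h_n\big\ra
=\frac{|q_n|}{\|h_{n-1}\|\,\|h_n\|}>0 .
\]
These are the conditions \eqref{eq:normalization}, which characterize the $f_n$.
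\end{proof}

The two lemmas lead to an explicit formula for the extension of $\Phi$.

\begin{Prop}\label{prop:Phi}
The formulas
\begin{equation}\label{eq:Phi-complex}
\Phi_{-n}:=\sqrt n\,e^{A_n-K_n/2}\,w_n(-n),\qquad\Phi_n:=(\Phi_{-n})^*,\qquad n\ge1,
\end{equation}
define an analytic map $\Phi:U\to\h^{\frac12+s}_{c,0}$ which agrees with the
Birkhoff map on $U\cap H^s_{r,0}$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:Phi}]
For real $u$ one has $\la f_n|1\ra=e^{A_n}\la h_n|1\ra=e^{A_n}w_n(-n)$ and
$1/\sqrt{\kappa_n}=\sqrt n\,e^{-K_n/2}$. So \eqref{eq:Phi-complex} coincides with
\eqref{eq:Phi-real}. Each component in \eqref{eq:Phi-complex} is analytic on $U$.
Since $|A_n-K_n/2|\le2$ and $|w_n(-n)|\le\|w(-n)\|_\B$, one has on $U$
\[
\sum_{n\ge1}n^{1+2s}|\Phi_{-n}|^2\le e^4\sum_{n\ge1}n^{2+2s}\|w(-n)\|_\B^2
\le e^4\|w\|_{X^{1+s}}^2\le e^4 .
\]
The same estimate at $\overline u$ bounds the components of positive index. Hence
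$\Phi:U\to\h^{\frac12+s}_{c,0}$ is bounded, and it is analytic by (A2).
\end{proof}

\section{Proof of Theorem \ref{th:Phi}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:Phi}]
Item (i) is Proposition \ref{prop:Phi}. At $u=0$ the functions $A_n$, $K_n$, and
$w_n(-n)$ vanish. Hence $\Phi(0)=0$, and \eqref{eq:Phi-complex} together with
Proposition \ref{prop:eigenfunctions}(ii) gives
\[
d_0\Phi(v)=\Big(-\frac{\widehat v(n)}{\sqrt{|n|}}\Big)_{n\ne0},
\qquad v\in H^s_{c,0}.
\]
This is an isometry of $H^s_{c,0}$ onto $\h^{\frac12+s}_{c,0}$, and it maps
$H^s_{r,0}$ onto $\h^{\frac12+s}_{r,0}$. The restriction of $\Phi$ to
$U\cap H^s_{r,0}$ is real analytic and takes values in $\h^{\frac12+s}_{r,0}$. By
the inverse function theorem, (ii) holds after shrinking $U$.

Finally, \eqref{eq:HB} can be written as
\[
\HH_B(z)=\sum_{n\ge1}n^2z_nz_{-n}-\sum_{k,l\ge1}\min(k,l)\,z_kz_{-k}z_lz_{-l}.
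\]
By the Cauchy-Schwarz inequality and $\min(k,l)\le k^2l^2$, the two sums come from a
bounded bilinear and a bounded quadrilinear form on $\h^1_{c,0}$. So $\HH_B$ is a
continuous polynomial, and in particular it is real analytic on $\h^1_{r,0}$.
\end{proof}

\appendix

\section{The convolution estimate}\label{app:convolution}

\begin{proof}[Proof of Lemma \ref{lem:convolution}]
Let $\theta:=\min(1,1+s)>1/2$. We claim that for all $j,k\in\Z$,
\[
R:=\frac{\la k\ra^s}{\la k-j\ra^s\la j\ra^{1+s}}
\le2^{|s|}\big(\la j\ra^{-\theta}+\la k\ra^{-\theta}\big).
\]
For $s\ge0$ this follows from $\la k\ra\le2\la k-j\ra\la j\ra$. For $s<0$ we use
$\la k-j\ra\le2\max(\la j\ra,\la k\ra)$. If $\la j\ra\le\la k\ra$, then
$R\le2^{|s|}\la j\ra^{-1-s}$. Otherwise
$R\le2^{|s|}\la k\ra^s\la j\ra^{-1-2s}\le2^{|s|}\la k\ra^{-1-s}$, because $1+2s>0$.
This proves the claim.

Put $\alpha_k:=\la k\ra^s|a_k|$ and $\beta_k:=\la k\ra^{1+s}|b_k|$. Then
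\[
\la k\ra^s\sum_j|a_{k-j}|\,|b_j|\le2^{|s|}\Big(\sum_j\alpha_{k-j}\la j\ra^{-\theta}
\beta_j+\la k\ra^{-\theta}\sum_j\alpha_{k-j}\beta_j\Big).
\]
By the Young and Cauchy-Schwarz inequalities, each of the two terms in parentheses
has $\ell^2$-norm in $k$ at most
$\big(\sum_j\la j\ra^{-2\theta}\big)^{1/2}\|\alpha\|_{\ell^2}\|\beta\|_{\ell^2}$.
The lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} T.~B. Benjamin, {\em Internal waves of permanent form in fluids of
great depth}, J. Fluid Mech. 29 (1967), 559--592.

\bibitem{DA} R.~E. Davis, A. Acrivos, {\em Solitary internal waves in deep water},
J. Fluid Mech. 29 (1967), 593--607.

\bibitem{GK} P. G\'erard, T. Kappeler, {\em On the integrability of the Benjamin-Ono
equation on the torus}, Comm. Pure Appl. Math. 74 (2021), 1685--1747;
arXiv:1905.01849.

\bibitem{GKT1} P. G\'erard, T. Kappeler, P. Topalov, {\em Sharp well-posedness
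results of the Benjamin-Ono equation in $H^s(\T,\R)$ and qualitative properties of
its solutions}, Acta Math. 231 (2023), 31--88; arXiv:2004.04857.

\bibitem{GKT2} P. G\'erard, T. Kappeler, P. Topalov, {\em On the spectrum of the Lax
operator of the Benjamin-Ono equation on the torus}, J. Funct. Anal. 279 (2020),
108762; arXiv:2006.11864.

\bibitem{GKT3} P. G\'erard, T. Kappeler, P. Topalov, {\em On the analytic Birkhoff
normal form of the Benjamin-Ono equation and applications}, Nonlinear Anal. 216
(2022), 112687; arXiv:2103.07981.

\bibitem{GKT4} P. G\'erard, T. Kappeler, P. Topalov, {\em On the analyticity of the
nonlinear Fourier transform of the Benjamin-Ono equation on $\T$}, arXiv:2109.08988.

\bibitem{KP} T. Kappeler, J. P\"oschel, {\em KdV \& KAM}, Springer, 2003.

\bibitem{Klo} B.~R. Kloeckner, {\em Effective perturbation theory for simple
isolated eigenvalues of linear operators}, arXiv:1703.09425.

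\bibitem{KuP} S. Kuksin, G. Perelman, {\em Vey theorem in infinite dimensions and
its application to KdV}, Discrete Contin. Dyn. Syst. 27 (2010), 1--24.

\bibitem{Nak} A. Nakamura, {\em B\"acklund transform and conservation laws of the
Benjamin-Ono equation}, J. Phys. Soc. Japan 47 (1979), 1335--1340.

\bibitem{PT} J. P\"oschel, E. Trubowitz, {\em Inverse Spectral Theory}, Academic
Press, 1987.

\bibitem{Ros} P. Rosenbloom, {\em Perturbation of linear operators in Banach
spaces}, Arch. Math. 6 (1955), 89--101.

\end{thebibliography}

\end{document}
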